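\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\Sk}{\S_{k+1}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[An explicit formula for unlabeled $k$-trees]{An explicit formula and uniform asymptotics for unlabeled $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the number of unlabeled $k$-trees as an explicit sum of products over pairs of partitions, and from this sum we derive an asymptotic formula that holds uniformly for all $k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-tree} is a graph that can be built from the complete graph on $k$ vertices by repeatedly choosing a $k$-clique and joining a new vertex to all of its vertices. For $k=1$ this construction gives the trees. We write $K_{n,k}$ for the number of unlabeled $k$-trees with $n+k$ vertices. It is independent of $k$ once $k\ge n-2$, and we denote this ``stable'' value by $K_{n,\infty}$.

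The number of labeled $k$-trees with $n+k$ vertices is $\binom{n+k}{k}(kn+1)^{n-2}$ (Beineke and Pippert \cite{bp}, Moon \cite{moon}). The unlabeled ones were counted by Otter \cite{otter} for $k=1$, by Harary and Palmer \cite{hp} and Fowler et al.\ \cite{fowler} for $k=2$, and by Gainer-Dewar \cite{gainer} for all $k$. Gainer-Dewar and Gessel \cite[Theorem 7]{gg} then found a simpler solution, in which $\sum_n K_{n,k}x^n$ is determined by a system of functional equations indexed by the partitions of $k$ and $k+1$. Recursive methods have since been developed for unlabeled chordal graphs by Castellv\'i and Requil\'e \cite{cr} and Sun \cite{sun}.

Drmota and Jin \cite{dj} used the equations of \cite{gg} to show that $K_{n,k}\sim c_kn^{-5/2}\rho_k^{-n}$ for each fixed $k$; see also Jin and Stufler \cite{js}. We know of no earlier asymptotic formula for the stable numbers, or more generally for $k$ growing with $n$.

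We improve on these results in two ways. First, we replace the functional equations by a formula with no recursion. Theorem \ref{t-main} says that
\[
K_{n,k}=\sum_{\lambda\vdash n}\ \sum_{\mu\vdash k+1}\frac{F(\lambda,\mu)}{z_\lambda z_\mu},
\]
where $F(\lambda,\mu)$ is the product of linear factors given in \eqref{e-F}. The same products give the number of labeled $k$-trees fixed by any permutation of the vertices (Theorem \ref{t-vertex}).

Second, we use this formula to find the asymptotics of $K_{n,k}$ over the whole range of $k$. Let $S_{n,k}$ be the number of partitions of an $n$-set into at most $k$ blocks. Theorem \ref{t-asym} says that, uniformly for all $k\ge1$,
\begin{equation}\label{e-asym}
K_{n,k}=\alpha_Me^{n\theta_M}\,\frac{n^{n-2}}{n!}\,S_{n-2,k}\Bigl(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\Bigr),
\qquad M=\Bigl\lceil \frac{S_{n-1,k}}{S_{n-2,k}}\Bigr\rceil,
\end{equation}
where $\alpha_j$ and $\theta_j$ are constants defined in \eqref{e-const}. Theorem \ref{t-exp} gives an expansion to any order, again uniformly in $k$. In section \ref{s-stable} we deduce that
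\[
K_{n,\infty}\sim\Bigl(\frac{n}{\log n}\Bigr)^{1/(2e^2)}\frac{n^{n-2}}{n!}\,B_{n-2},
\]
where $B_n$ is the $n$th Bell number. We also show that the formula of Drmota and Jin remains valid exactly when $ke^{-n/k}\to0$, and that $K_{n,k}$ rises to its stable value in a Gaussian window near $k=n/\log n$. Table \ref{ta} compares the main term of \eqref{e-asym} with exact values from \cite{gainer} and \cite[A224917]{oeis}, using constants tabulated in \cite{js}.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrr}
\toprule
$(n,k)$ & $(23,5)$ & $(23,6)$ & $(17,\infty)$\\
\midrule
$K_{n,k}$ & $1.06\cdot10^{19}$ & $7.44\cdot10^{19}$ & $1.59\cdot10^{13}$\\
main term & $1.08\cdot10^{19}$ & $7.50\cdot10^{19}$ & $1.50\cdot10^{13}$\\
\bottomrule
\end{tabular}
\caption{The number of $k$-trees and its approximation}
\label{ta}
\end{table}

As in \cite{gg}, we color each $k$-tree with $k+1$ colors and encode it as an ordinary tree. But instead of applying a dissymmetry theorem, we count directly the trees fixed by a given symmetry, adding the vertices in order of their periods. The model for this is G.~Labelle's product formula \cite{labelle} for rooted trees fixed by a permutation, which has elementary proofs by Constantineau and J.~Labelle \cite{cl} and Wagner \cite{wagner}. The closest earlier result is its extension to rooted $2$-trees and $k$-gonal $2$-trees by Fowler et al.\ \cite{fowler} and Labelle, Lamathe, and Leroux \cite{lll}. Their formula is the rooted version of \eqref{e-F} for symmetries that fix every color. The new point is that the product form survives an arbitrary permutation of the colors, and this is what is needed to count $k$-trees.

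For fixed $k$, only the identity permutation of the colors matters asymptotically. For large $k$ this fails, since many colors are inactive and can be permuted freely. We therefore order the terms by the number of \emph{active} colors that are moved, in the spirit of Oberschelp's expansion \cite{ober} for unlabeled graphs, and bound the terms by means of the product formula.

\section{Enumerative lemmas}

We collect here three standard tools. If the partition $\lambda$ has $l_i$ parts equal to $i$, we set $|\lambda|=\sum_i il_i$ and $z_\lambda=\prod_i i^{l_i}l_i!$, so that $|\lambda|!/z_\lambda$ permutations have cycle type $\lambda$.

\begin{lemma}\label{l-burnside}
Let $\S_n\times\Sk$ act on a finite set, and let $F(\lambda,\mu)$ be the number of elements fixed by a pair of permutations of cycle types $\lambda$ and $\mu$. Then a permutation $\pi\in\Sk$ of type $\mu$ fixes $\sum_\lambda F(\lambda,\mu)/z_\lambda$ of the orbits of $\S_n$, and the whole group has $\sum_{\lambda,\mu}F(\lambda,\mu)/(z_\lambda z_\mu)$ orbits.
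\end{lemma}

\begin{proof}
An element of an $\S_n$-orbit $O$ is fixed by $(\sigma,\pi)$ for $n!/|O|$ permutations $\sigma$ if $\pi$ fixes $O$, and for none otherwise. This gives the first statement. The second is Burnside's lemma.
\end{proof}

The next lemma is Cayley's forest formula and its generating function form \cite[sections 5.3 and 5.4]{stanley}.

\begin{lemma}\label{l-forest}
Give weight $X$ to each root of a rooted forest and weight $Y$ to each other vertex. The rooted forests on $b\ge1$ labeled vertices have total weight $X(X+bY)^{b-1}$. If $y=we^{ky}$, then $e^{\gamma y}=\sum_{b\ge0}\gamma(\gamma+kb)^{b-1}w^b/b!$.
\end{lemma}

Let $\delta_i$ be the proportion of derangements in $\S_i$, with $\delta_i=0$ for $i<0$. Thus $\sum_i\delta_ix^i=e^{-x}/(1-x)$. We have $\delta_0=1$, $\delta_1=0$, and $\frac13\le\delta_i\le\frac12$ for $i\ge2$, and $\delta_i\to1/e$.

\begin{lemma}\label{l-dob}
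For $n,k\ge1$ we have $S_{n,k}=\sum_{j=1}^k\delta_{k-j}\,j^n/j!$.
\end{lemma}

\begin{proof}
The partitions are the orbits of $\S_k$ on functions from $[n]$ to $[k]$. A permutation with $j$ fixed points fixes $j^n$ functions, and such permutations form a proportion $\delta_{k-j}/j!$ of $\S_k$.
\end{proof}

\section{Coding trees}

We recall the encoding of \cite[section 3]{gg}. The $(k+1)$-cliques of a $k$-tree are its \emph{hedra} and the $k$-cliques are its \emph{fronts}. A $k$-tree with $n+k$ vertices has $n$ hedra, and we always assume that $n,k\ge1$. Its vertices have a proper coloring with the colors $1,\dots,k+1$, which is unique up to permuting the colors. Each front receives the color that is missing from its vertices.

A \emph{coding tree} is a tree with black vertices labeled $1,\dots,n$ and unlabeled colored vertices, in which each edge has one end of each kind and each black vertex has exactly one neighbor of each of the $k+1$ colors. Taking the incidence graph of hedra and fronts is a bijection from colored $k$-trees with labeled hedra (and unlabeled vertices) to coding trees. It commutes with the actions of $\S_n$ on labels and of $\Sk$ on colors. Hence $K_{n,k}$ is the number of orbits of $\S_n\times\Sk$ on coding trees. The orbits of $\S_n$ alone are the \emph{unlabeled} coding trees.

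All leaves of a coding tree are colored, so its center is a single vertex. Deleting the leaves gives the \emph{pruned} tree, which has at most $n-1$ colored vertices. We call a color \emph{active} if it occurs in the pruned tree. The pruned trees on a given set of active colors do not depend on $k$. Therefore $K_{n,k}$ is nondecreasing in $k$, and is constant for $k\ge n-2$.

\section{Counting symmetric coding trees}

Let $\lambda\vdash n$ have $l_i$ parts equal to $i$, and let $\mu\vdash k+1$ have $m_i$ parts equal to $i$. For $d\ge1$ we set
\[
s_d=\sum_{i\mid d}il_i,\qquad t_d=s_d-dl_d,\qquad j_d=\sum_{i\mid d}im_i-1.
\]
If $\sigma$ and $\pi$ have types $\lambda$ and $\mu$, then $\sigma^d$ has $s_d$ fixed points and $\pi^d$ has $j_d+1$. Let $\varphi_a(j)$ be the polynomial $(j+1)(ja+1)^{a-2}$, so that $\varphi_0(j)=j+1$ and $\varphi_1(j)=1$. We define
\begin{equation}\label{e-F}
F(\lambda,\mu)=\varphi_{l_1}(j_1)\prod_{d\ge2,\ l_d>0}(j_dt_d+1)(j_ds_d+1)^{l_d-1}.
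\end{equation}

\begin{lemma}\label{l-product}
If $\sigma\in\S_n$ has type $\lambda$ and $\pi\in\Sk$ has type $\mu$, then exactly $F(\lambda,\mu)$ coding trees are fixed by $(\sigma,\pi)$.
\end{lemma}

\begin{proof}
A coding tree $T$ is fixed by $(\sigma,\pi)$ if and only if it has an automorphism $g$ that acts as $\sigma$ on the black vertices and as $\pi$ on the colors. This $g$ is unique, because a colored vertex is determined by its color and one of its neighbors.

Since $g$ fixes the center, the vertices fixed by $g^d$ form a nonempty subtree. Each black vertex of this subtree has $j_d+1$ neighbors in it. Counting edges, we see that
\begin{equation}\label{e-fronts}
\text{if $g^d$ fixes $t$ black vertices, then it fixes $j_dt+1$ colored vertices.}
\end{equation}
The same is true within any nonempty $g$-invariant subtree that contains all the neighbors of its black vertices.

The \emph{period} of a vertex is the length of its orbit under $g$. Let $T_0$ be the subtree fixed by $g$. Every vertex outside $T_0$ has a \emph{parent}, its neighbor in the direction of $T_0$, and the period of the parent divides that of the vertex. For $d\ge1$, let $T_d$ consist of $T_0$ together with the black vertices of period at most $d$ and all their neighbors. Then $T_d$ is a $g$-invariant subtree, and $T_n=T$. We count the ways to build $T_1,T_2,\dots$ in turn.

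The tree $T_1$ arises from $T_0$ by attaching to every black vertex a leaf of each color moved by $\pi$. The tree $T_0$ is an arbitrary coding tree on the $l_1$ fixed labels and the $j_1+1$ fixed colors. If $l_1=0$ it is one colored vertex, which can be chosen in $j_1+1$ ways. If $l_1=1$ it is unique. If $l_1\ge2$ and $j_1=-1$ it does not exist. In the remaining case we root it at a colored vertex, whose color can be chosen in $j_1+1$ ways. Each black vertex hangs either from the root or from one of the $j_1$ children of another black vertex. By Lemma \ref{l-forest} this gives $(j_1+1)(j_1l_1+1)^{l_1-1}$ rooted trees, and by \eqref{e-fronts} each tree is counted $j_1l_1+1$ times. So in every case there are $\varphi_{l_1}(j_1)$ choices for $T_1$.

Now let $d\ge2$ and let $T_{d-1}$ be given. If $l_d=0$ then $T_d=T_{d-1}$. Otherwise fix a representative in each $d$-cycle of $\sigma$. The parent of a representative is a colored vertex fixed by $g^d$, and there are two possibilities.

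It may lie in $T_{d-1}$. Since $g^d$ fixes $t_d$ black vertices of $T_{d-1}$, by \eqref{e-fronts} there are $X=j_dt_d+1$ such vertices.

Or it may be a child of a black vertex $v$ of period $d$. Then $v$ is in a different cycle, since it is closer to $T_{d-1}$. Given that cycle, there are $d$ choices for $v$. There are $j_d$ choices for the child, whose color must be fixed by $\pi^d$ and must differ from the color of the parent of $v$. This makes $Y=dj_d$ choices.

The cycles thus form a rooted forest, whose roots are the cycles attached to $T_{d-1}$. Conversely, any forest with any such choices determines $T_d$. We attach the cycles in order, starting from the roots. If the representative $v$ has parent $w$, we attach $\sigma^i(v)$ to $g^i(w)$, which is consistent because $g^d(w)=w$. We then give each new black vertex $k$ new leaves and extend $g$ to these leaves according to $\pi$. By Lemma \ref{l-forest}, the number of choices for $T_d$ is
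\[
X(X+l_dY)^{l_d-1}=(j_dt_d+1)(j_ds_d+1)^{l_d-1}.
\]
(If $j_d=-1$, then $g^d$ fixes no colored vertex, so $X=0$ and this count is still correct.) This number does not depend on $T_{d-1}$, and \eqref{e-F} follows.
\end{proof}

Combining Lemmas \ref{l-burnside} and \ref{l-product} gives our exact formula.

\begin{theorem}\label{t-main}
For all $n,k\ge1$, the number of unlabeled $k$-trees with $n+k$ vertices is
\[
K_{n,k}=\sum_{\lambda\vdash n}\ \sum_{\mu\vdash k+1}\frac{F(\lambda,\mu)}{z_\lambda z_\mu},
\]
where $F(\lambda,\mu)$ is given by \eqref{e-F}.
\end{theorem}

For example, $K_{4,k}$ is the average over $\Sk$ of
\[
\frac{(j_1+1)(4j_1+1)^2}{24}+\frac{(j_1+1)(2j_2+1)}{4}+\frac{(j_1+1)(4j_2+1)}{8}+\frac{j_3+1}{3}+\frac{j_1+1}{4}.
\]
For $k=1$ this average is $\frac{25}{24}+\frac34+\frac58+\frac13+\frac14=3$, and for $k=2$ it is $\frac{41}{24}+\frac54+\frac98+\frac23+\frac14=5$.

The same products give the whole cycle index of vertex-labeled $k$-trees. We write $\lambda\cup\mu$ for the partition whose parts are those of $\lambda$ together with those of $\mu$.

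\begin{theorem}\label{t-vertex}
The number of $k$-trees on the vertex set $[n+k]$ that are fixed by a permutation of cycle type $\nu$ is
\[
z_\nu\sum\frac{F(\lambda,\mu)}{z_\lambda z_\mu},
\]
where the sum is over $\lambda\vdash n$ and $\mu\vdash k+1$ such that $\lambda\cup\mu=\nu\cup(1)$.
\end{theorem}

\begin{proof}
In a colored $k$-tree with labeled hedra, a vertex is determined by its color and a hedron containing it. So the automorphisms $\omega$ of the underlying graph correspond bijectively to the pairs $(\sigma,\pi)$ that fix the coding tree.

To find the cycle type of $\omega$, we build the $k$-tree outward from its central hedron or front. Each noncentral hedron brings one new vertex, and this correspondence commutes with $\omega$. If the center is a hedron, then $\omega$ has type $\mu$ on the center, and elsewhere its type is $\lambda$ with a part $1$ removed. If the center is a front, then $\omega$ has type $\lambda$ outside the center, and on the center its type is $\mu$ with a part $1$ removed. In both cases the type $\nu$ of $\omega$ satisfies $\nu\cup(1)=\lambda\cup\mu$.

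Now count the colored $k$-trees with labeled vertices, labeled hedra, and a distinguished automorphism of type $\nu$. If $f$ is the number we seek, there are $f\,(n+k)!\,n!\,(k+1)!/z_\nu$ of them. By Lemma \ref{l-product} there are also $(n+k)!\,n!\,(k+1)!\sum F(\lambda,\mu)/(z_\lambda z_\mu)$.
\end{proof}

For the identity permutation the sum has one term, and we recover $\binom{n+k}{k}(kn+1)^{n-2}$.

\section{Counting colored \texorpdfstring{$k$}{k}-trees}

From here on, $c$ and $C$ are positive absolute constants that may change from line to line. All implied constants are absolute; in particular they do not depend on $k$.

Let $N_n(k)=\sum_{\lambda\vdash n}F(\lambda,1^{k+1})/z_\lambda$ be the number of unlabeled coding trees with $k+1$ colors. To estimate it we use the power series $y=y_k$ and $R=R_k$ defined by
\[
y(x)=xe^{ky(x)+kR(x)},\qquad R(x)=\sum_{i\ge2}\frac{y(x^i)}{i}.
\]
The series $y$ counts unlabeled rooted trees whose edges are colored arbitrarily in $k$ colors. Let $\rho=\rho_k$ be its radius of convergence, and set
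\begin{equation}\label{e-const}
\theta_k=kR(\rho),\qquad \alpha_k=e^{1/k+R(\rho)}\bigl(1+k\rho R'(\rho)\bigr)^{3/2}.
\end{equation}

\begin{lemma}\label{l-gf}
For each $a\ge0$, summing over the partitions of all integers with $l_1=a$ gives
\[
\sum_{\lambda}F(\lambda,1^{k+1})\frac{x^{|\lambda|}}{z_\lambda}=\frac{\varphi_a(k)}{a!}\,x^ae^{(ka+1)R(x)}.
\]
\end{lemma}

\begin{proof}
We have $y(x^d)=w_de^{ky(x^d)}$, where $w_d=x^d\exp\bigl(k\sum_{i\ge2}y(x^{di})/i\bigr)$. In $e^{(ka+1)R(x)}$ we expand the exponentials of $y(x^2),y(x^3),\dots$ in this order by Lemma \ref{l-forest}. Choosing the term $w_d^{l_d}$ adds $kdl_d/d'$ to the coefficient of $y(x^{d'})$ in the exponent, for each proper multiple $d'$ of $d$. So when we reach $y(x^d)$ its coefficient is $\gamma=(kt_d+1)/d$. The term we choose then contributes
\[
\gamma(\gamma+kl_d)^{l_d-1}\frac{x^{dl_d}}{l_d!}=(kt_d+1)(ks_d+1)^{l_d-1}\frac{x^{dl_d}}{d^{l_d}\,l_d!},
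\]
in agreement with \eqref{e-F}.
\end{proof}

The next estimate, for fixed $k$, and the expansion of $\rho_k$ are due to Drmota and Jin \cite{dj}. We need the estimate uniformly in $k$.

\begin{lemma}\label{l-identity}
We have $ek\rho_ke^{\theta_k}=1$, $\alpha_k=1+O(1/k)$, and $\theta_k=1/(2e^2k)+O(1/k^2)$. Moreover, for all $n,k\ge1$,
\[
N_n(k)=(k+1)k^{n-2}\,\frac{n^{n-2}}{n!}\,\alpha_ke^{n\theta_k}\bigl(1+O(1/n)\bigr).
\]
\end{lemma}

\begin{proof}
Comparison with labeled trees and with plane trees shows that the coefficient of $x^n$ in $y$ lies between $(kn)^{n-1}/n!$ and $(4k)^{n-1}$. Hence $\rho\le1/(ek)$. On the disk $|x|\le5/(4ek)$ we have $4k|x|^2<0.85$, so $R$ converges there and $R(x)=x^2/2+O(k^{-3})$.

Now $ky$ is obtained by substituting $kxe^{kR(x)}$ into the series $\sum_a a^{a-1}w^a/a!$, whose radius of convergence is $1/e$. All coefficients are nonnegative and $R$ converges beyond $\rho$, so $k\rho e^{kR(\rho)}=1/e$. The estimates for $\theta_k$ and $\alpha_k$ follow, using Cauchy's bound for $R'(\rho)$.

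Let $A(z)=e^{R(\rho z)}$ and $G(z)=ek\rho ze^{kR(\rho z)}$. On $|z|\le5/4$ we have $A(z)=1+O(k^{-2})$ and $G(z)=z+O(1/k)$. The series $G$ is a probability generating function with $G(0)=0$ and $G'(0)>0$. Therefore $Q(z)=(1-G(z))/(1-z)$ has no zero with $|z|\le1$. As $k\to\infty$, the function $Q$ tends to $1$ uniformly on $|z|\le5/4$. So there is an $r$ with $1<r\le5/4$, independent of $k$, such that $D=AQ^{3/2}$ is analytic and $O(1)$ on $|z|\le r$.

By Lemma \ref{l-gf},
\[
\rho^nN_n(k)=[z^n]\sum_{a\ge0}\frac{\varphi_a(k)}{a!\,(ek)^a}A(z)G(z)^a.
\]
Let $b_a=[w^a](1-w)^{3/2}$, so that $b_a=\frac{3}{4\sqrt\pi}a^{-5/2}+O(a^{-7/2})$. For $a\ge1$, Stirling's formula gives
\[
\frac{\varphi_a(k)}{a!\,(ek)^a}=\frac{k+1}{k^2}\cdot\frac{(a+1/k)^{a-2}}{e^aa!}=\beta\bigl(b_a+O(a^{-7/2})\bigr),
\qquad \beta=\frac{2\sqrt2}{3}\cdot\frac{(k+1)e^{1/k}}{k^2}.
\]
Since $[z^n]A=O(k^{-2}r^{-n})$, the term $a=0$ is $O(\beta r^{-n})$. Thus
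\[
\frac{\rho^nN_n(k)}{\beta}=[z^n](1-z)^{3/2}D(z)+O\Bigl(r^{-n}+\sum_{a\ge1}a^{-7/2}[z^n]AG^a\Bigr).
\]
The $i$th coefficient of $D$ is $O(r^{-i})$, so the first term is $D(1)b_n+O(n^{-7/2})$.

For the error term, note that $\sum_a[z^i]G^a\le1$, as this is the probability that a random walk with positive steps visits $i$. So the terms with $a\ge cn$ contribute $O(n^{-7/2})$. Each other term is at most $r^{-n}A(r)G(r)^{cn}$, which is exponentially small if $c$ is small enough. Finally, $e^{1/k}D(1)=e^{1/k}A(1)G'(1)^{3/2}=\alpha_k$, and Stirling's formula completes the proof.
\end{proof}

\section{Moving the colors}

Throughout this section $n\ge2$. For $\pi\in\Sk$, let $u(\pi)$ be the number of unlabeled coding trees with $n$ black vertices that are fixed by $\pi$. Let $u_p(\pi)$ count those in which $\pi$ moves at least $p$ active colors.

Suppose that $\pi$ has $j+1$ fixed points and $m_i$ cycles of length $i$. Then $j_d=j+g_d$, where $g_d=\sum_{i\mid d,\,i\ge2}im_i$. By Lemmas \ref{l-burnside} and \ref{l-product},
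\[
u(\pi)=P(j;g_2,g_3,\dots),
\]
where $P$ is the polynomial obtained by substituting $j_1=j$ and $j_d=j+g_d$ in $\sum_{\lambda\vdash n}F(\lambda,\mu)/z_\lambda$. Its coefficients are nonnegative. We have $P(j;0,0,\dots)=N_n(j)$, where $N_n(0)=1$ and $N_n(-1)=0$.

The active colors of a tree fixed by $\pi$ form a union of cycles of $\pi$. Let $\nu$ be a partition with no part $1$ and with $\nu_i$ parts equal to $i$. Let $v_\nu(j)$ be the number of unlabeled pruned trees that are fixed by a permutation with $j+1$ fixed points and nontrivial cycles of type $\nu$, and that use every moved color. Then
\begin{equation}\label{e-binom}
P(j;g_2,g_3,\dots)=\sum_\nu v_\nu(j)\prod_{i\ge2}\binom{m_i}{\nu_i},
\end{equation}
and $u_p(\pi)$ is the sum of the terms with $|\nu|\ge p$. For fixed $j$, equation \eqref{e-binom} is an identity of polynomials in the $m_i$. So $v_\nu(j)$ is a finite difference of the explicit polynomial $P$, and $v_\emptyset(j)=N_n(j)$.

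We now average over $\pi$. To do this we choose the fixed points, then the cycles counted by the binomial coefficients, and then a derangement of the remaining colors. This gives
\begin{equation}\label{e-exp}
K_{n,k}=\sum_\nu K_{n,k}^\nu,\qquad\text{where}\quad
K_{n,k}^\nu=\frac1{z_\nu}\sum_{j\ge-1}\delta_{k-j-|\nu|}\,\frac{v_\nu(j)}{(j+1)!}\ge0.
\end{equation}
Our aim is to show that these terms decrease rapidly with $|\nu|$, whatever the value of $k$. The main step is the following inequality.

\begin{lemma}\label{l-switch}
If $3\le j\le n$ and $g_2,g_3,\dots$ are nonnegative real numbers, then
\[
P(j;g_2,g_3,\dots)\le C\,N_n(j)\exp\Bigl(4n\sum_{d\ge2}\frac{g_d}{d\,j^d}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $w(\lambda)=F(\lambda,1^{j+1})/z_\lambda$. We first consider partitions with $l_1\ge1$. Suppose that $d\ge2$ and $l_d\ge1$, and form $\lambda'$ from $\lambda$ by replacing a part $d$ with $d$ parts equal to $1$. We claim that
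\begin{equation}\label{e-switch}
l_d\,w(\lambda)\le\frac{4n}{d\,j^{d-1}}\,w(\lambda').
\end{equation}
Raising $a$ by one multiplies $\varphi_a(j)/a!$ by at least $j/2$ if $a=1$, and by at least $j$ if $a\ge2$. So this factor of $w$ is multiplied by at least $j^d/2$. The denominator $d^{l_d}l_d!$ is divided by $dl_d$. No $s_i$ or $t_i$ decreases, and just one linear factor of \eqref{e-F} is lost, which is at most $jn+1\le2jn$. This proves \eqref{e-switch}.

Given integers $h_d\ge0$, we make this replacement $h_d$ times for each $d$. The resulting map on partitions is injective, so \eqref{e-switch} yields
\[
\sum_{\lambda:\ l_1\ge1}w(\lambda)\prod_{d\ge2}\binom{l_d}{h_d}\le N_n(j)\prod_{d\ge2}\frac1{h_d!}\Bigl(\frac{4n}{d\,j^{d-1}}\Bigr)^{h_d}.
\]
Changing $j_d$ from $j$ to $j+g_d$ multiplies $w(\lambda)$ by at most $(1+g_d/j)^{l_d}$. Multiplying the last inequality by $\prod_d(g_d/j)^{h_d}$ and summing over the $h_d$, we obtain the required bound for the partitions with $l_1\ge1$.

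The partitions with $l_1=0$ contribute at most
\[
(j+1)\,[x^n]\exp\Bigl(\sum_{d\ge2}\bigl((j+g_d)n+1\bigr)\frac{x^d}{d}\Bigr)
\le(j+1)\,j^ne^{n/2}\exp\Bigl(n\sum_{d\ge2}\frac{g_d}{d\,j^d}\Bigr),
\]
as we see by setting $x=1/j$. This suffices, because $N_n(j)\ge w(1^n)\ge c\,(j+1)j^{n-2}e^nn^{-5/2}$ and $j\le n$.
\end{proof}

\begin{lemma}\label{l-tail}
Let $\pi$ have $j+1$ fixed points and $m_i$ cycles of length $i$. If $J$ is an integer with $\max(j,3)\le J\le n$ and $1\le\tau\le J/2$, then for all $p\ge0$,
\[
u_p(\pi)\le C\tau^{-p}N_n(J)\exp\Bigl(8n\sum_{i\ge2}m_i(\tau/J)^i\Bigr).
\]
\end{lemma}

\begin{proof}
Give the variable $g_d$ weight $d$. Since $g_d$ is a nonnegative combination of the $m_i$ with $i\le d$, a monomial in the $g_d$ of weight $q$ is a nonnegative combination of products $\prod_i\binom{m_i}{\nu_i}$ with $|\nu|\le q$. So by \eqref{e-binom}, only monomials of weight at least $p$ contribute to $u_p(\pi)$. Each contributes at most its value times the absolute value of its coefficient in $P(j;g_2,g_3,\dots)$. As $|j|\le J$, this absolute value is at most the corresponding coefficient with $J$ in place of $j$. Hence
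\[
u_p(\pi)\le\tau^{-p}P(J;\tau^2g_2,\tau^3g_3,\dots).
\]
Now apply Lemma \ref{l-switch}, noting that for $0\le x\le1/2$ we have
\[
\sum_{d\ge2} g_d\frac{x^d}{d}=\sum_{i\ge2}m_i\log\frac1{1-x^i}\le2\sum_{i\ge2}m_ix^i.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-gap}
If $k\le n$ and $\pi\in\Sk$ moves $q\ge2$ colors, then $u(\pi)\le Ce^{-cnq/k}N_n(k)$.
\end{lemma}

\begin{proof}
Here $j=k-q$. Suppose first that $k$ exceeds a large absolute constant. Take $J=\max(j,\lceil k/2\rceil)$, so that $q/3\le k-J\le q$. Lemma \ref{l-tail} with $p=0$ and $\tau=1$ gives $u(\pi)\le CN_n(J)e^{16nq/k^2}$. By Lemma \ref{l-identity},
\[
\frac{N_n(J)}{N_n(k)}\le C\Bigl(\frac Jk\Bigr)^ne^{n(\theta_J-\theta_k)}\le C\exp\Bigl(-\frac{nq}{3k}+O\Bigl(\frac{nq}{k^2}\Bigr)\Bigr).
\]
Thus $u(\pi)\le Ce^{-nq/(4k)}N_n(k)$.

Only finitely many pairs $(k,\pi)$ remain, and for each it is enough to show that $u(\pi)/N_n(k)$ decays exponentially in $n$. Since $|j_d|\le k$ for all $d$, equation \eqref{e-F} and Lemma \ref{l-gf} give
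\[
u(\pi)\le[x^n]\sum_{a\ge0}\frac{\varphi_a(j)}{a!}x^ae^{(ka+1)R_k(x)}.
\]
As $j\le k-2$, we have $\varphi_a(j)/a!=O\bigl(e^a(k-\frac12)^a\bigr)$. Since $ek\rho_ke^{kR_k(\rho_k)}=1$, the series converges at some $x>\rho_k$, and Lemma \ref{l-identity} finishes the proof.
\end{proof}

We can now bound the tail of \eqref{e-exp}. By stability, the restriction $k\le n$ loses nothing.

\begin{theorem}\label{t-exp}
There is an absolute constant $C$ such that for all $n\ge2$, $1\le k\le n$, and $p\ge1$,
\[
\sum_{|\nu|\ge p}K_{n,k}^\nu\le\Bigl(\frac{C\log n}{\sqrt n}\Bigr)^pK_{n,k}.
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. The left side is the average of $u_p(\pi)$ over $\Sk$. Let $L=n/\log n$, and fix $\varepsilon=\min(c,1)/3$, where $c$ is the constant of Lemma \ref{l-gap}.

Suppose first that $k\le\varepsilon L$. At most $n^q$ permutations move exactly $q$ colors, and for each of them Lemma \ref{l-gap} gives $u(\pi)\le Cn^{-3q}N_n(k)$. Therefore
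\begin{equation}\label{e-small}
\sum_{\pi\text{ moves at least $p$ colors}}u(\pi)\le Cn^{-2p}N_n(k).
\end{equation}
Since $K_{n,k}\ge N_n(k)/(k+1)!$, the result follows in this case.

Now suppose that $k>\varepsilon L$, and let $k_1=\lfloor\varepsilon L\rfloor$. As $(k_1+1)!=e^{O(n)}$, Lemma \ref{l-identity} gives
\[
K_{n,k}\ge K_{n,k_1}\ge N_n(k_1)/(k_1+1)!\ge(cL)^n.
\]
It also gives $N_n(J)\le(CJ)^n$. So there is an absolute constant $\eta>0$ for which $J_0=\lceil\eta L\rceil$ satisfies $N_n(J_0)\le K_{n,k}$. For each $\pi$ we apply Lemma \ref{l-tail} with $J=\max(j,J_0)$ and $\tau=J/\sqrt n$, obtaining
\[
u_p(\pi)\le C\Bigl(\frac{\log n}{\eta\sqrt n}\Bigr)^pN_n(J)\prod_{i\ge2}\beta_i^{m_i},\qquad\beta_i=\exp(8n^{1-i/2}).
\]
The sum of $\prod_i\beta_i^{m_i}/(k+1)!$ over the permutations with $j+1$ fixed points is
\[
\frac1{(j+1)!}\,[x^{k-j}]\,\frac{e^{-x}}{1-x}\exp\Bigl(\sum_{i\ge2}(\beta_i-1)\frac{x^i}{i}\Bigr).
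\]
The coefficient here is zero if $k-j=1$, and it is always $O(1)$ because $\sum_i(\beta_i-1)=O(1)$. So it is $O(\delta_{k-j})$. It remains only to observe that
\[
\sum_{j=-1}^k\delta_{k-j}\frac{N_n(\max(j,J_0))}{(j+1)!}\le K_{n,k}^\emptyset+eN_n(J_0)\le(1+e)K_{n,k}.\qedhere
\]
\end{proof}

For fixed $p$, the terms with $|\nu|<p$ involve only permutations that move fewer than $p$ colors. So $O(k)$ cycle types, rather than all the partitions of $k+1$, suffice to determine $K_{n,k}$ with relative error less than any fixed power of $1/n$. We do not know whether $K_{n,k}$ can be computed exactly in time polynomial in both $n$ and $k$. For tabulating it when $k$ is small, the equations of \cite{gg} remain faster than Theorem \ref{t-main}.

\section{Counting \texorpdfstring{$k$}{k}-trees asymptotically}

We now evaluate the leading term of \eqref{e-exp}. We keep the notation $L=n/\log n$, put $H=\sqrt n/\log n$, and define $\kappa$ by $\kappa\log\kappa=n$. Thus $\kappa\sim L$ and $n/L^2=H^{-2}$.

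\begin{theorem}\label{t-asym}
Let $M=\lceil S_{n-1,k}/S_{n-2,k}\rceil$. Then as $n\to\infty$, uniformly for all $k\ge1$,
\[
K_{n,k}=\alpha_Me^{n\theta_M}\,\frac{n^{n-2}}{n!}\,S_{n-2,k}\Bigl(1+O\Bigl(\frac{\log^2n}{n}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Neither side changes as $k$ increases beyond $n$, so we assume that $k\le n$. Write $\psi_j=\alpha_je^{n\theta_j}$, which is at least $1$, and $w_j=j^{n-2}/j!$. By Lemma \ref{l-dob} there is a random variable $X$ on $[k]$ that takes the value $j$ with probability $\delta_{k-j}w_j/S_{n-2,k}$, and $M=\lceil\E X\rceil$. The same lemma gives
\begin{equation}\label{e-S}
\frac{k!\,S_{r,k}}{k^r}=\sum_{h=0}^{k-1}\delta_h\,k(k-1)\cdots(k-h+1)\Bigl(1-\frac hk\Bigr)^r,
\end{equation}
in which the term of index $h$ is at most $\delta_h(ke^{-r/k})^h$.

Suppose first that $k\le\varepsilon L$, with $\varepsilon\le1/3$ as in the proof of Theorem \ref{t-exp}. For $r=n-1$ and $r=n-2$ we have $ke^{-r/k}\le1/n$, so \eqref{e-S} equals $1+O(n^{-2})$. Hence $k-1<\E X\le k$ and $M=k$. By \eqref{e-small} we have $K_{n,k}=(1+O(n^{-2}))N_n(k)/(k+1)!$, and the result follows from Lemma \ref{l-identity}.

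Now suppose that $k>\varepsilon L$. Theorem \ref{t-exp} with $p=2$ gives $K_{n,k}=K_{n,k}^\emptyset(1+O(H^{-2}))$. The terms $j=-1$ and $j=0$ of $K_{n,k}^\emptyset$ total at most $1$, so by Lemma \ref{l-identity},
\[
K_{n,k}=\frac{n^{n-2}}{n!}\,S_{n-2,k}\,\E\psi_X\,\bigl(1+O(H^{-2})\bigr).
\]
We must show that $\E\psi_X=\psi_M(1+O(H^{-2}))$.

We first show that $X$ is concentrated. The second difference of $\log w_j$ at $j$ is
\begin{equation}\label{e-second}
(n-2)\log(1-j^{-2})-\log(1+j^{-1}).
\end{equation}
This is always negative, and it is $-(1+o(1))n/j^2$ when $j$ has order $L$. The first difference at $\lfloor\kappa\rfloor$ is $n/\kappa-\log\kappa+O(H^{-2})=O(H^{-2})$. So the largest of $w_1,\dots,w_k$ occurs at some $j^*=\min(k,\kappa)+O(1)$, which has order $L$.

By \eqref{e-second}, a step of length $\lceil CH\rceil$ from $j^*$ within $[k]$ divides $w_j$ by at least $e$, if $C$ is large enough. By log-concavity the same holds for such a step away from $j^*$ starting anywhere in $[k]$. Also, \eqref{e-second} is bounded at $j=k-1$, so $w_{k-1}=O(w_k+w_{k-2})$, and therefore $S_{n-2,k}\ge c\sum_{j\le k}w_j$. It follows that $\Pr(|X-j^*|\ge xH)\le Ce^{-cx}$ for all $x\ge0$. Consequently
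\begin{equation}\label{e-conc}
M=\min(k,\kappa)+O(H)\qquad\text{and}\qquad\Pr(|X-M|\ge xH)\le Ce^{-cx}.
\end{equation}

The values $j<M/2$ are negligible. Their total probability is $O(e^{-c\sqrt n})$, and $\psi_j=e^{O(n^{1/3})}$ for $j\ge n^{2/3}$. For $j<n^{2/3}$ we have $w_j\psi_j\le(Cn^{2/3})^n$, whereas $S_{n-2,k}\ge cw_{j^*}\ge(cL)^n$.

For $j\ge M/2$, write $j=M+\xi H$. By Lemma \ref{l-identity},
\begin{equation}\label{e-psi}
\log\frac{\psi_j}{\psi_M}=\frac{n}{2e^2}\Bigl(\frac1j-\frac1M\Bigr)+O(H^{-2}).
\end{equation}
This is $O((1+|\xi|)/H)$. It also equals $-\beta(j-M)+O((1+\xi^2)H^{-2})$, where $\beta=n/(2e^2M^2)=O(H^{-2})$. Therefore
\[
\frac{\psi_j}{\psi_M}=1-\beta(j-M)+O\bigl(H^{-2}(1+\xi^2)e^{C|\xi|/H}\bigr).
\]
Taking expectations, and using \eqref{e-conc} and $|\E X-M|<1$, we get $\E\psi_X/\psi_M=1+O(H^{-2})$.
\end{proof}

\section{The stable numbers}\label{s-stable}

We end with the two extreme ranges of $k$ and the passage between them. The first result shows how far the formula of Drmota and Jin extends.

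\begin{proposition}
Let $k=k(n)\le n$, and suppose that $ke^{-n/k}\to\gamma\in[0,\infty]$. Then
\[
K_{n,k}\bigg/\frac{\alpha_ke^{n\theta_k}(kn)^{n-2}}{k!\,n!}
\]
tends to $e^{-\gamma}/(1-\gamma)$ if $\gamma<1$, and to infinity otherwise. In particular it tends to $1$ if and only if $\gamma=0$.
\end{proposition}

\begin{proof}
By Theorem \ref{t-asym}, the ratio is asymptotic to $\psi_M/\psi_k$ times the sum \eqref{e-S} with $r=n-2$. If $\gamma>0$ then $k\ge(1-o(1))L$, so for each fixed $h\ne1$ the term of index $h$ tends to $\delta_h\gamma^h$. Using the bound stated after \eqref{e-S}, we see that the sum tends to $\sum_h\delta_h\gamma^h=e^{-\gamma}/(1-\gamma)$ if $0\le\gamma<1$. It tends to infinity if $\gamma\ge1$.

If $\gamma<1$, then $k<\kappa$ for large $n$. Either $k\le\varepsilon L$ and $M=k$, or $M=k+O(H)$ by \eqref{e-conc}, and in both cases \eqref{e-psi} shows that $\psi_M/\psi_k\to1$. If $\gamma\ge1$, then $M\le k$ and \eqref{e-psi} give $\psi_M/\psi_k\ge1-o(1)$.
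\end{proof}

Exact stability begins at $k=n-2$, but asymptotic stability begins much earlier.

\begin{proposition}\label{p-stable}
As $n\to\infty$,
\[
K_{n,\infty}\sim\Bigl(\frac{n}{\log n}\Bigr)^{1/(2e^2)}\frac{n^{n-2}}{n!}\,B_{n-2}.
\]
If $(k-\kappa)/H\to x$, where $-\infty\le x\le\infty$, then
\[
\frac{K_{n,k}}{K_{n,\infty}}\to\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-\xi^2/2}\,d\xi.
\]
\end{proposition}

\begin{proof}
If $\kappa-O(H)\le k\le n$, then $M=\kappa+O(H)$ by \eqref{e-conc}. So $n/M=\log\kappa+o(1)$, and Lemma \ref{l-identity} gives $\psi_M\sim\kappa^{1/(2e^2)}$. Taking $k=n$ in Theorem \ref{t-asym} proves the first formula.

For finite $x$ it also follows that $K_{n,k}/K_{n,\infty}\sim S_{n-2,k}/S_{n-2,n}$. By \eqref{e-second}, the ratio $w_j/\max_iw_i$ at $j=\kappa+\xi H$ is $e^{-\xi^2/2}+o(1)$ for bounded $\xi$, and it is at most $Ce^{-c|\xi|}$ for all $\xi$. Since $\delta_i\to1/e$, Lemma \ref{l-dob} and dominated convergence give the stated limit. (This step is a form of Harper's limit theorem \cite{harper} for Stirling numbers.) The cases $x=\pm\infty$ follow because $K_{n,k}$ is monotone in $k$.
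\end{proof}

Gainer-Dewar and Gessel doubted that the stable numbers have a simple formula. In one precise sense they do not: they satisfy no linear recurrence with polynomial coefficients. By the Perron--Kreuser theorem (see \cite[section 2.1]{ms}), a solution $a_n$ of such a recurrence that is not eventually zero has $0<\limsup|a_n/n!^{\,q}|^{1/n}<\infty$ for some rational $q$. But $B_{n-2}$ is within a factor $O(n)$ of $\max_jw_j$, so Proposition \ref{p-stable} shows that $K_{n,\infty}^{1/n}$ has order $n/\log n$, and no such $q$ exists.

\end{document}
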